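\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\bk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\dFr}{\partial^{\mathrm{Fr}}}
\newcommand{\dHC}{\partial^{\mathrm{HC}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
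\DeclareMathOperator{\eu}{eu}

\title{Self-extensions of simple modules over\\ reduced enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fg$ be the Lie algebra of a semisimple algebraic group in large characteristic $p$. By a theorem of Andersen, simple modules over its restricted enveloping algebra have no self-extensions. We determine the self-extensions for an arbitrary nilpotent $p$-character, in all regular blocks. They have two sources. The first is parabolic induction: a simple module is induced if and only if the Harish-Chandra center acts nontrivially on one of its self-extensions over $\fg$. The second is absent in type $A$ and for even $p$-characters, and in general we count it by a formula on the Springer fiber. As an application, we show that finite-dimensional simple modules with regular central character over complex finite $W$-algebras have unobstructed deformations.
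\end{abstract}

\noindent\textbf{Keywords.} Reduced enveloping algebras; parabolic induction; noncommutative Springer resolution; Koszul algebras; finite $W$-algebras.

\section{Introduction}

\subsection{Self-extensions of simple modules}

Let $G$ be a simply connected semisimple group over an algebraically closed field $\bk$ of characteristic $p$, with Lie algebra $\fg$. Each simple $\fg$-module $L$ is a module over a reduced enveloping algebra $U_\chi(\fg)$, with $\chi\in\fg^*$, and the essential case is that of nilpotent $\chi$. For large $p$ and regular central character, Bezrukavnikov--Mirkovi\'c~\cite{bm} identified these modules with the simple exotic sheaves on a Springer fiber, and their classes with Lusztig's canonical basis~\cite{lu}. Their results also determine the extensions between \emph{nonisomorphic} simple modules, since the center of $U(\fg)$ acts on these by scalars. What is missing from the quiver of the block is its set of loops, that is, the spaces $\Ext^1_{U_\chi(\fg)}(L,L)$.

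For $\chi=0$ and $p>2$ these spaces vanish, by Andersen~\cite{an}. For regular nilpotent $\chi$, a regular block is a matrix algebra over the coinvariant algebra~\cite{mr}, so the number of loops is the rank of $G$. Subregular characters were studied in~\cite{ja2,gr}, and characters of standard Levi form in~\cite{lsy}. As far as we know, the general problem has remained open, even for $\mathfrak{sl}_n$.

\subsection{Arbitrary nilpotent characters}

In this paper we solve this problem in the setting of~\cite{bm}. Write $L$ as a module induced from a parabolic subalgebra $\fp$ of the smallest possible dimension, and let $\fg_\chi$ be the stabilizer of $\chi$. In Theorem~\ref{thm:main} we show that
\[
\dim\Ext^1_{U_\chi(\fg)}(L,L)=\dim V_L+\dim\fp/([\fp,\fp]+\fg_\chi),
\]
where $V_L$ consists of the self-extensions on which the whole center acts by scalars. That induced modules can be deformed is a classical idea, see~\cite{fp2}; the main point here is the converse. (For $\mathfrak{gl}_n$, the modules of minimal dimension were shown to be induced in~\cite{gt2}. A similar relation between self-extensions and factorizations was proposed for quantum affine algebras in~\cite{cmy}.)

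In Theorem~\ref{thm:count} we show that $V_L=0$ in type $A$ and for even $\chi$, and we give a closed formula for $\sum_L\dim V_L$ in general. This number can be positive: for the minimal orbit, it is positive exactly when $\fg$ is not simply laced.

We do not treat singular blocks. Our lower bound on $p$ depends only on the root system but, like that of~\cite{bm}, it is not explicit.

\subsection{Application}

By reduction modulo $p$ we deduce a statement in characteristic $0$, valid for all nilpotent elements. A finite-dimensional simple module with regular central character over a finite $W$-algebra has a smooth deformation space, and the central character identifies this space with the germ of an affine subspace. In particular, the scheme of one-dimensional representations, studied in~\cite{pr3,pt,to}, is smooth at all points with regular central character.

\subsection{Contents}

Section~\ref{s:statement} contains the precise statements. In Section~\ref{s:def} we describe the algebra which controls the iterated self-extensions of a simple module. The two theorems are proved in Sections~\ref{s:proof1} and~\ref{s:proof2}, and $W$-algebras are the subject of Section~\ref{s:walg}.

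\section{Statement of the main results}\label{s:statement}

\subsection{Notation}

We fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with Weyl group $W$ and root system $\Phi$. We write $\ft=\mathrm{Lie}(T)$, and $h_\alpha\in\ft$ for the coroot of $\alpha$. For $\Psi\subset\Phi$ we set
\[
\Psi^\perp=\{\nu\in\ft^*\mid\nu(h_\alpha)=0\text{ for all }\alpha\in\Psi\}.
\]
The subsystem generated by a set $I$ of simple roots is denoted $\Phi_I$. Throughout, $p$ is assumed to be sufficiently large with respect to $\Phi$.

Let $\dot G$ be the Frobenius twist of $G$. The Killing form identifies its Lie algebra $\dot\fg$ with the space of $p$-semilinear forms on $\fg$, and similarly for $\dot\ft$. The center $Z$ of $U=U(\fg)$ is generated by two subalgebras, see~\cite{ja1,bmr}. The first is $Z_{\mathrm{Fr}}=\cO(\dot\fg)$, generated by the elements $x^p-x^{[p]}$. The second is the Harish-Chandra center $Z_{\mathrm{HC}}=U^G=\cO(\ft^*/W)$, where $W$ acts by the dot action. We have
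\[
\operatorname{Spec}Z=\dot\fg\times_{\dot\ft/W}\ft^*/W,
\]
where $\ft^*\to\dot\ft$ is the Artin--Schreier map, given by the functions $h^p-h^{[p]}$.

We fix a nilpotent $\chi\in\fg^*$. Let $e\in\dot\fg$ be the form $x\mapsto\chi(x)^p$, let $\mathbb O$ be its orbit, and set $d=\dim\mathbb O$. The tangent space $T_e\mathbb O$ consists of the forms which vanish on $\fg_\chi$. We also fix an integral $\lambda\in\ft^*$ which is \emph{regular}, meaning that its stabilizer for the dot action is trivial. The letter $L$ will denote a simple $U$-module with central character $(e,\lambda)$.

\subsection{Self-extensions and parabolic induction}

A self-extension $E$ of $L$ is a module over $U[\varepsilon]$, $\varepsilon^2=0$, which is free over $\bk[\varepsilon]$ and reduces to $L$. By Schur's lemma, $Z$ acts on $E$ through a homomorphism $Z\to\bk[\varepsilon]$. Since $\ft^*\to\ft^*/W$ is \'etale at $\lambda$, restricting this homomorphism to $Z_{\mathrm{Fr}}$ and $Z_{\mathrm{HC}}$ gives linear maps
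\[
\dFr:\Ext^1_U(L,L)\to\dot\fg,\qquad\dHC:\Ext^1_U(L,L)\to\ft^*.
\]
The kernel of $\dFr$ is $\Ext^1_{U_\chi(\fg)}(L,L)$. We set
\[
V_L=\ker\dFr\cap\ker\dHC,\qquad\fa_L=\operatorname{im}\dHC.
\]

We call a parabolic subalgebra $\fp\subset\fg$ \emph{inducing} for $L$ if $L\cong U_\chi(\fg)\otimes_{U_\chi(\fp)}M$ for some $U_\chi(\fp)$-module $M$ killed by the nilradical $\fu$ of $\fp$. For instance, $\fg$ is always inducing.

\begin{thm}\label{thm:main}
Let $\fp$ be an inducing parabolic subalgebra for $L$ of minimal dimension, and let $I$ be its type.
\begin{enumerate}
\item[\rm(1)] The subspace $\fa_L$ is $W$-conjugate to $\Phi_I^\perp$. In particular, $L$ is induced from a proper parabolic subalgebra if and only if $\dHC\ne0$. The Levi factor of every inducing parabolic subalgebra contains a conjugate of the Levi factor of $\fp$.
\item[\rm(2)] We have $\fg_\chi\subset\fp$, and there is an exact sequence
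\[
0\to V_L\to\Ext^1_{U_\chi(\fg)}(L,L)\to\bigl(\fp/([\fp,\fp]+\fg_\chi)\bigr)^*\to0.
\]
\item[\rm(3)] If $V_L=0$, the category of finite-dimensional $U$-modules all of whose composition factors are isomorphic to $L$ is equivalent to the category of finite-length modules over a power series ring in $d+\dim\fp/[\fp,\fp]$ variables.
\end{enumerate}
\end{thm}

\subsection{The spaces $V_L$}

Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\dot\fg$. Let $\varphi:\Gm\to\dot G$ be the associated cocharacter and $\dot\fg=\bigoplus_j\dot\fg_j$ the associated grading, so that $e\in\dot\fg_2$. Recall that $e$ is \emph{even} if $\dot\fg_j=0$ for odd $j$.

Let $\mathcal B_e^\varphi$ be the smooth projective variety of $\varphi$-stable Borel subalgebras of $\dot\fg$ containing $e$. For a connected component $F$ of this variety, let $\eu(F)$ be its Euler characteristic. We set $n_j(F)=\dim(\fn\cap\dot\fg_j)$, where $\fn$ is the nilradical of any $\fb\in F$.

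\begin{thm}\label{thm:count}
\begin{enumerate}
\item[\rm(1)] If $e$ is even, or if $G=\mathrm{SL}_n$, then $V_L=0$.
\item[\rm(2)] In general, summing over the simple modules with central character $(e,\lambda)$, we have
\[
\sum_L\dim V_L=\sum_F\eu(F)\bigl(n_1(F)-2n_{-1}(F)+n_{-3}(F)\bigr).
\]
\item[\rm(3)] If $\fg$ is simple and $e$ is minimal, this number is $0$ in types $A$, $D$, $E$. In types $B_n$, $C_n$, $F_4$, $G_2$ it is $|W|/4$, $(n-1)|W|/4$, $864$, $6$ respectively.
\end{enumerate}
\end{thm}

A distinguished element is even, and its centralizer consists of nilpotent elements. So the two theorems have the following consequence.

\begin{cor}
If $\chi$ is distinguished, then $\dim\Ext^1_{U_\chi(\fg)}(L,L)=\dim\fp/[\fp,\fp]$. Thus $L$ has a nonsplit self-extension over $U_\chi(\fg)$ if and only if it is induced from a proper parabolic subalgebra.
\end{cor}

\subsection{Strategy of proof}

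After restriction to a Slodowy slice, our block is described by a graded flat deformation of a Koszul algebra, whose parameters have degree $2$ and record the action of $Z_{\mathrm{HC}}$. The relations also have degree $2$, so they impose only \emph{linear} conditions on these parameters. Hence every direction in $\fa_L$ is tangent to a formal family of modules. The generic member of this family has a non-nilpotent $p$-character, so it is induced, and we pass to the limit. For Theorem~\ref{thm:count}, we identify the sum of the spaces $V_L^*$ with a graded piece of Hochschild homology, which can be computed on the resolution of the slice.

\section{The noncommutative Springer resolution and deformation algebras}\label{s:def}

\subsection{Slodowy slices}\label{ss:slices}

Let $S=e+\dot\fg_f$ be the Slodowy slice, and let $\widetilde S$ be its inverse image in the Grothendieck resolution $\widetilde\fg$ of $\dot\fg$. The morphism $\widetilde S\to\dot\ft$ is smooth; we denote its fiber over $0$ by $X$. We let $\Gm$ act on $\widetilde S$ by
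\[
t*(x,\fb)=\bigl(t^2\varphi(t)^{-1}x,\ \varphi(t)^{-1}\fb\bigr).
\]
Then $\cO(S)$ is a polynomial ring on generators of degrees $\geq2$, and $R=\cO(\dot\ft)$ is a polynomial ring on generators of degree $2$. The fixed locus in $X$ is $\mathcal B_e^\varphi$.

Let $C$ be a maximal torus in the centralizer of $(e,h,f)$, and set $\sigma=\varphi(-1)$. The elements $\sigma$ and $-1\in\Gm$ act on $\widetilde S$ in the same way. Moreover $e$ is distinguished, hence even, in the Levi subgroup which centralizes $C$. So $\sigma$ is central in that subgroup, which means that
\begin{equation}\label{eq:sigma}
\sigma\in C\cdot Z(\dot G).
\end{equation}

The Artin--Schreier map is \'etale. Hence the completion $\widehat Z$ of $Z$ at $(e,\lambda)$ is also the completion of $\cO(\dot\fg\times_{\dot\ft/W}\dot\ft)$ at $(e,0)$. We identify $\ft^*$ with $\dot\ft$ by the differential of this map. Since $h_\alpha^{[p]}=h_\alpha$, this identification respects the root hyperplanes. A hat will always denote completion at this point.

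\subsection{Reminder on the noncommutative Springer resolution}

We will use the following results of~\cite{bm}, which build on~\cite{bmr}. See~\cite[\S1.5]{bm} for~(1), \cite[\S1.6 and \S5.2]{bm} for~(2), and~\cite[\S5.3, \S5.5 and \S6]{bm} for~(3).

\begin{thm}[Bezrukavnikov--Mirkovi\'c]\label{thm:bm}
There is a $\dot G\times\Gm$-equivariant vector bundle $\cE$ on $\widetilde\fg$ such that the algebra $A=\End(\cE)^{\mathrm{op}}$ has the following properties.
\begin{enumerate}
\item[\rm(1)] The restrictions of $\cE$ to $\widetilde S$ and $X$ are tilting generators. Their opposite endomorphism algebras are $A_S=A\otimes_{\cO(\dot\fg)}\cO(S)$ and $A_S/R_+A_S$.
\item[\rm(2)] The algebras $\widehat U$ and $\widehat A$ are Morita equivalent. The equivalence is $\widehat Z$-linear and compatible with the action of $C$.
\item[\rm(3)] For suitable $\Gm$-equivariant structures on the pairwise nonisomorphic indecomposable summands $\cE_i$ of $\cE|_{\widetilde S}$, the graded algebra $\Lambda=\End(\bigoplus_i\cE_i)^{\mathrm{op}}$ has a Koszul quotient $\overline\Lambda=\Lambda/R_+\Lambda$.
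\end{enumerate}
\end{thm}

By~(1) and the flatness of $\widetilde S\to\dot\ft$ we have $\Lambda\otimes^L_R\bk=\overline\Lambda$. Thus $\Lambda$ is free over $R$, is nonnegatively graded, and agrees with $\overline\Lambda$ in degrees $0$ and $1$. The algebra $\Lambda_0$ has a basis of orthogonal idempotents $1_L$, indexed by our simple modules.

\subsection{The deformation algebra of a simple module}

Let $D_L$ be the quotient of the basic algebra of $\widehat U$ by the idempotents of the simple modules other than $L$. This is a complete local $\widehat Z$-algebra, possibly noncommutative. Its finite-length modules correspond to the iterated self-extensions of $L$. If $\mathfrak m$ is its radical, then $\Ext^1_U(L,L)=(\mathfrak m/\mathfrak m^2)^*$. The graded counterpart of $D_L$ on the slice is
\[
B_L=\Lambda/\Lambda(1-1_L)\Lambda.
\]
We denote its component of degree $1$ by $N_L=1_L\Lambda_11_L$.

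The next lemma rests on the presentation of flat deformations of Koszul algebras; compare~\cite{blppw}.

\begin{lem}\label{lem:linear}
The algebra $B_L$ is generated by $N_L$ and the image of $R$. There is a linear subspace $\fa\subset\dot\ft$ such that $B_L/(N_L)=\cO(\fa)$ as $R$-algebras.
\end{lem}

\begin{proof}
Let $\mathsf T$ be the tensor algebra of $\Lambda_1$ over $\Lambda_0$. Since $\overline\Lambda$ is Koszul, it is the quotient of $\mathsf T$ by an ideal $\overline J$ generated in degree $2$. By the graded Nakayama lemma, the map $\mathsf T\otimes R\to\Lambda$ is surjective. Let $J$ be its kernel. As $\Lambda$ is free over $R$, we have $J/R_+J=\overline J$. Hence $J=(J_2)+R_+J$, and so $J=(J_2)$.

It follows that $B_L$ is the quotient of $T(N_L)\otimes R$ by the ideal generated by a subspace of $N_L^{\otimes2}\oplus R_2$. Therefore $B_L/(N_L)$ is the quotient of $R$ by the ideal generated by a subspace of $R_2$, that is, by linear forms on $\dot\ft$.
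\end{proof}

\begin{lem}\label{lem:ext}
We have $D_L\cong\widehat B_L[[y_1,\dots,y_d]]$ and
\[
\Ext^1_U(L,L)\cong T_e\mathbb O\oplus N_L^*\oplus\fa.
\]
The map $\dHC$ is the projection to $\fa$. The map $\dFr$ is the inclusion on $T_e\mathbb O$ and vanishes on $N_L^*$. Consequently
\[
\fa_L=\fa,\qquad V_L=N_L^*,\qquad\dFr(\ker\dHC)=T_e\mathbb O.
\]
Finally, $\sigma$ acts on $V_L$ by $-1$.
\end{lem}

\begin{proof}
Choose a smooth subvariety $Y\subset\dot G$ through $1$ whose tangent space at $1$ is complementary to $\dot\fg_e$. The action map $Y\times S\to\dot\fg$ is \'etale at $(1,e)$. By equivariance, the pullback of $A$ along this map is $\cO_Y\otimes A_S$, and this identification is $R$-linear. So $\widehat A\cong\widehat A_S[[y_1,\dots,y_d]]$, where the $y_i$ are coordinates on $Y$. Theorem~\ref{thm:bm}(2) now gives the first isomorphism.

By Lemma~\ref{lem:linear}, the space $(B_L)_+/(B_L)_+^2$ is $N_L$ in degree $1$, is $\fa^*$ in degree $2$, and is zero in other degrees. This gives the second isomorphism and the description of $\dHC$. The directions $y_i$ map isomorphically to $T_e\mathbb O$. An extension in $N_L^*$ is killed by the $y_i$ and by $(B_L)_{\geq2}$, which contains the image of $\cO(S)_+$. So $\dFr$ vanishes on it.

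The automorphisms of $A_S$ induced by $\sigma$ and by $-1\in\Gm$ differ by conjugation by an automorphism of $\cE|_{\widetilde S}$. Inner automorphisms act trivially on self-extension groups, and $N_L$ has degree $1$. This proves the last claim.
\end{proof}

\begin{rmk}
The numbers $\dim 1_{L'}\Lambda_11_L$ are the linear terms of the graded Cartan matrix of $\overline\Lambda$, which by~\cite[\S5.3]{bm} is given by Lusztig's pairing on the canonical basis. For $L'\not\cong L$ they count the extensions of $L$ by $L'$, and for $L'=L$ they give $\dim V_L$. So Theorem~\ref{thm:main} completes the description of the quiver of the block.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof1}

\subsection{Deforming an induced module}

If $\fq$ is a parabolic subalgebra of type $J$, we identify $(\fq/[\fq,\fq])^*$ with $\Phi_J^\perp$ by conjugating $\fq$ to standard position.

\begin{lem}\label{lem:induce}
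Let $\fq$ be an inducing parabolic subalgebra for $L$, of type $J$. There is $w\in W$ with the following property. Let $\nu\in\Phi_J^\perp$, and let $\xi\in\dot\fg$ be any form such that $\xi(x)=-\nu(x^{[p]})$ for $x\in\fq$. Then there is $E\in\Ext^1_U(L,L)$ with
\[
\dFr(E)=\xi,\qquad\dHC(E)=w^{-1}\nu.
\]
\end{lem}

Such forms $\xi$ exist: the map $x\mapsto\nu(x^{[p]})$ is $p$-semilinear because $\nu$ kills commutators.

\begin{proof}
We may assume that $\fq$ is standard, with nilradical $\fu$ and Levi subgroup $H$. Write $L=U_\chi(\fg)\otimes_{U_\chi(\fq)}M$. Since induction is exact and faithful, $M$ is simple.

Let $x\in\fq$ act on $M[\varepsilon]$ by $x+\varepsilon\nu(x)$. Then $x^p-x^{[p]}$ acts by $\chi(x)^p-\varepsilon\nu(x^{[p]})$. Let $U'(\fg)$ be the quotient of $U[\varepsilon]$ by the relations
\[
x^p-x^{[p]}=\chi(x)^p+\varepsilon\xi(x),
\]
and define $U'(\fq)$ in the same way. By the PBW theorem, $U'(\fg)$ is free over $U'(\fq)$. Hence $E=U'(\fg)\otimes_{U'(\fq)}M[\varepsilon]$ is a self-extension of $L$, and $\dFr(E)=\xi$.

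Modulo $U\fu$, each element of $U^G$ is congruent to an element of $U(\mathrm{Lie}\,H)^H$. The resulting map is the inclusion $\cO(\ft^*/W)\subset\cO(\ft^*/W_J)$. The algebra $\cO(\ft^*/W_J)$ acts on $M$ by evaluation at a weight, necessarily of the form $w\cdot\lambda$. It acts on $M[\varepsilon]$ by evaluation at
\[
w\cdot\lambda+\varepsilon\nu=w\cdot(\lambda+\varepsilon w^{-1}\nu).
\]
Since $M[\varepsilon]$ generates $E$, we obtain $\dHC(E)=w^{-1}\nu$.
\end{proof}

\subsection{Specializing an induced module}

\begin{lem}\label{lem:specialize}
Let $\nu\in\fa_L$, and set $\Psi=\{\alpha\in\Phi\mid\nu(h_\alpha)=0\}$. Then $L$ has an inducing parabolic subalgebra of a type $J$ such that $\Phi_J$ is $W$-conjugate to $\Psi$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:linear} and~\ref{lem:ext}, the line $t\mapsto t\nu$ in $\fa$ defines a local homomorphism $D_L\to\bk[[t]]$. Under the Morita equivalence, the $D_L$-module $\bk[[t]]$ corresponds to a module $\mathcal L$ over $U\otimes\bk[[t]]$. It is free of finite rank over $\bk[[t]]$, and $\mathcal L/t\mathcal L\cong L$. The algebra $Z_{\mathrm{Fr}}$ acts on $\mathcal L$ through a $\bk[[t]]$-point of $S$, whose image in $\dot\ft/W$ is that of $t\nu$.

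Let $K$ be an algebraic closure of $\bk((t))$. The module $\mathcal L_K$ has a $p$-character $\eta$, and the centralizer of the semisimple part of $\eta$ is a Levi subalgebra whose root system is conjugate to $\Psi$. Choose a parabolic subalgebra $\fq_K$ with this Levi factor; let $\fu_K$ be its nilradical and $J$ its type. By the theorem of Kac--Weisfeiler and Friedlander--Parshall~\cite[Theorems~3.2 and~8.5]{fp1}, every $U_\eta(\fg_K)$-module is induced from its $\fq_K$-submodule of $\fu_K$-invariants. Hence the invariants in $\mathcal L_K$ have dimension
\[
m=\dim L/p^{\dim\fu_K}.
\]

Consider the pairs $(\fq,M)$, where $\fq$ is a parabolic subalgebra of type $J$, and $M$ is a rank-$m$ subbundle of $\mathcal L$ which is stable under $\fq$ and killed by its nilradical. They form a closed subscheme in the product of a partial flag variety and a Grassmannian over $\bk[[t]]$. This scheme is proper and has a $K$-point, so its special fiber is nonempty.

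Let $(\fq,M)$ be a $\bk$-point of the special fiber. The map $U_\chi(\fg)\otimes_{U_\chi(\fq)}M\to L$ is surjective because $L$ is simple. Both sides have the same dimension, so it is an isomorphism.
\end{proof}

\subsection{End of the proof}\label{ss:end}

Let $\Psi$ be the set of roots $\alpha$ such that $h_\alpha$ vanishes on $\fa_L$. Lemma~\ref{lem:specialize}, applied to a general element of $\fa_L$, gives an inducing subalgebra $\fq_0$ whose Levi factor has root system conjugate to $\Psi$. Lemma~\ref{lem:induce} for $\fq_0$ gives $\dim\fa_L\geq\dim\Psi^\perp$. Therefore $\fa_L=\Psi^\perp$.

Now let $\fq$ be any inducing subalgebra, of type $J$. By Lemma~\ref{lem:induce} we have $w^{-1}\Phi_J^\perp\subset\Psi^\perp$, that is, $w^{-1}\Phi_J\supset\Psi$. So $\dim\fq\geq\dim\fq_0$, with equality only if $w^{-1}\Phi_J=\Psi$. This proves~(1).

To prove~(2), we apply Lemma~\ref{lem:induce} to $\fp$. First take $\nu=0$. By Lemma~\ref{lem:ext}, every form $\xi$ which vanishes on $\fp$ belongs to $T_e\mathbb O$, and hence vanishes on $\fg_\chi$. Thus $\fg_\chi\subset\fp$.

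The restriction of $\dHC$ to $\ker\dFr$ has kernel $V_L$, and by~(1) its image lies in $w^{-1}\Phi_I^\perp$. Let $\nu\in\Phi_I^\perp$, and choose $\xi$ and $E$ as in Lemma~\ref{lem:induce}. The classes sent to $w^{-1}\nu$ by $\dHC$ form the coset $E+\ker\dHC$, whose image under $\dFr$ is $\xi+T_e\mathbb O$. So one of these classes lies in $\ker\dFr$ if and only if $\xi\in T_e\mathbb O$. This means that
\[
\nu(x^{[p]})=0\quad\text{for all }x\in\fg_\chi.
\]
The quotient $\fp/[\fp,\fp]$ is the Lie algebra of a torus, so the $p$-th power map is bijective on the image of the restricted subalgebra $\fg_\chi$. Our condition is therefore equivalent to $\nu(\fg_\chi)=0$, which proves~(2).

Finally, if $V_L=0$ then $B_L=\cO(\fa_L)$, and~(3) follows from Lemma~\ref{lem:ext}.\qed

\section{Proof of Theorem~\ref{thm:count}}\label{s:proof2}

\subsection{Reduction to Hodge cohomology}

Let $H^{i,q}$ be the component of degree $1$ of the graded vector space $H^i(X,\Omega_X^q)$. It is finite-dimensional because $X$ is proper over $S$. The idea of detecting loops by traces, used in the next lemma, goes back to Lenzing~\cite{le}.

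\begin{lem}\label{lem:hodge}
We have $H^{i,q}=0$ unless $q\in\{i,i+1\}$. Moreover $H^{i,i}\cong H^{i,i+1}$, and
\[
\sum_L\dim V_L=\sum_i\dim H^{i,i}.
\]
\end{lem}

\begin{proof}
The algebra $\overline\Lambda$ comes from a tilting generator on $X$, so it has the same Hochschild homology as $X$, by~\cite{bh}. As $p>\dim X$, the Hochschild--Kostant--Rosenberg theorem~\cite{ye} gives
\[
HH_j(\overline\Lambda)\cong\bigoplus_iH^i(X,\Omega_X^{i+j}).
\]
These isomorphisms are natural, and hence compatible with the gradings.

We compute the left-hand side by the normalized Hochschild complex relative to $\Lambda_0$. Its part of degree $1$ consists of two copies of $\bigoplus_LN_L$, in homological degrees $0$ and $1$, with zero differential. This gives the vanishing and the dimension formula.

By Cartan's formula, contraction with the vector field of the $\Gm$-action is a homotopy between $0$ and the identity on the complex $(H^{i,\bullet},\mathrm d)$. So this complex is exact, and $H^{i,i}\cong H^{i,i+1}$.
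\end{proof}

\subsection{Localization}

The following computation is the local cohomology argument of~\cite{te}. Consider a cocharacter $\psi$ of $\Gm\times C$ for which the generators of $\cO(S)$ have positive degrees. Every point of $X$ has a limit under $\psi(t)$ as $t\to0$. Hence $X$ is filtered by the attracting sets $X_F$ of the components $F$ of $X^\psi$, which are smooth and projective. Write
\[
\Omega^1_X|_F=\Omega_F^1\oplus P\oplus Q^\vee,
\]
where $P$ and $Q$ have positive $\psi$-degrees, and set $c=\rk Q$.

The variety $X_F$ is an affine bundle over $F$. The conormal bundle of $F$ in $X_F$ is $P$, and the normal bundle of $X_F$ in $X$ restricts to $Q$. We filter the local cohomology along $X_F$ by the order of poles, and then by the order of vanishing along $F$. This shows that $R\Gamma(X,\Omega_X^q)$ has a filtration, finite in each degree, whose associated graded object is
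\begin{equation}\label{eq:loc}
\bigoplus_FR\Gamma\bigl(F,\ \Omega_X^q|_F\otimes\det Q\otimes\Sym P\otimes\Gamma Q\bigr)[-c].
\end{equation}
Here $\Gamma Q$ is the divided power algebra. Since $\bigwedge^jQ^\vee\otimes\det Q=\bigwedge^{c-j}Q$, we deduce that
\begin{equation}\label{eq:nonneg}
H^i(X,\Omega_X^q)\text{ has no component of negative $\psi$-degree.}
\end{equation}

\subsection{Vanishing}

The element $\sigma$ acts on $H^{i,q}$ by $-1$. If $e$ is even then $\sigma$ is central, so it acts trivially on $X$. Hence $H^{i,q}=0$, and $V_L=0$ by Lemma~\ref{lem:hodge}.

Now let $G=\mathrm{SL}_n$. Decompose the natural representation into irreducible modules over $(e,h,f)$. We may replace $C$ by the torus $\Gm^r\subset\mathrm{GL}_n$ which scales the $r$ summands. It contains $\sigma$.

Suppose that $\gamma=(\gamma_1,\dots,\gamma_r)$ is a weight of this torus on $H^{i,q}$. Then $\gamma\neq0$ because $\gamma(\sigma)=-1$, and $\sum_j\gamma_j=0$ because scalar matrices act trivially. So $\gamma_j\leq-1$ for some $j$. Let $\psi(t)$ be the product of $t^2\in\Gm$ and of the element $t^3$ in the $j$-th factor of $\Gm^r$. This factor acts on the generators of $\cO(S)$ with weights $0$ and $\pm1$, so their $\psi$-degrees are at least $2\cdot2-3>0$. But a vector of weight $\gamma$ in $H^{i,q}$ has $\psi$-degree $2+3\gamma_j<0$. This contradicts~\eqref{eq:nonneg}, and proves~(1).

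\subsection{The dimension formula}

We now take for $\psi$ the action of~\S\ref{ss:slices}. Write $\lambda_y=\sum_jy^j\bigwedge^j$. By~\eqref{eq:loc}, we have an equality of graded Euler characteristics
\[
\sum_q(-y)^q\chi(X,\Omega^q_X)=\sum_Fy^c\,\chi\bigl(F,\ \lambda_{-y}\Omega^1_F\cdot\lambda_{-y}P\cdot\Sym P\cdot\lambda_{-1/y}Q\cdot\Gamma Q\bigr).
\]
Let $P_1$ and $Q_1$ be the components of degree $1$. Taking degree $1$ on both sides and using Lemma~\ref{lem:hodge}, we obtain
\[
(1-y)\sum_iy^i\dim H^{i,i}=\sum_Fy^c\,\chi\Bigl(F,\ \lambda_{-y}\Omega_F^1\cdot\bigl((1-y)P_1+(1-y^{-1})Q_1\bigr)\Bigr).
\]
Divide by $1-y$ and set $y=1$. By the Riemann--Roch theorem, $\chi(F,\lambda_{-1}\Omega^1_F\cdot\mathcal V)=\eu(F)\rk\mathcal V$ for any vector bundle $\mathcal V$. Therefore
\[
\sum_L\dim V_L=\sum_F\eu(F)(\rk P_1-\rk Q_1).
\]

The ranks of $P_1$ and $Q_1$ are the multiplicities of the weights $1$ and $-1$ in the tangent space of $X$ at a point $\fb\in F$. By transversality of the slice, the class of this representation of $\Gm$ is
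\[
[\dot\fg/\fb]+[\fn]-[\dot\fg/\dot\fg_f].
\]
The part coming from $\dot\fg_j$ has weight $-j$ in the first term, and weight $2-j$ in the other two. We have $\dim(\dot\fg/\fb)_j=n_{-j}$. For $j>0$ we also have $\dim(\dot\fg/\dot\fg_f)_j=\dim\dot\fg_j=n_j+n_{-j}$. Hence
\[
\rk P_1=2n_1-(n_1+n_{-1}),\qquad\rk Q_1=n_{-1}+n_3-(n_3+n_{-3}).
\]
The difference is $n_1-2n_{-1}+n_{-3}$, which proves~(2).

\subsection{The minimal orbit}

Let $e$ be a root vector for a long root $\theta$, so that $\varphi=\theta^\vee$ and $n_{-3}=0$. The maximal torus acts on $\mathcal B_e^\varphi$, and its fixed points correspond to the $|W|/2$ positive systems containing $\theta$. Each $\eu(F)$ is the number of fixed points in $F$.

Let $\alpha$ be a root with $\langle\alpha,\theta^\vee\rangle=1$, and let $\omega$ be the angle between $\alpha$ and $\theta$. This root contributes $1$ to $n_1-2n_{-1}$ when it is positive, and $-2$ otherwise. All Weyl chambers have the same solid angle, so $|W|(\pi-\omega)/2\pi$ positive systems contain both $\theta$ and $\alpha$. The total contribution of $\alpha$ is thus
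\[
3|W|\,\frac{\pi-\omega}{2\pi}-|W|.
\]
If $\alpha$ is long, then $\omega=\pi/3$ and this is $0$. If $\alpha$ is short, it is $|W|/8$ in types $B$, $C$, $F$, and $|W|/4$ in type $G_2$. The number of such short roots is $2$, $2n-2$, $6$, $2$ in types $B_n$, $C_n$, $F_4$, $G_2$ respectively. This proves~(3).\qed

\section{Application: deformations of modules over finite $W$-algebras}\label{s:walg}

\subsection{Statement}

Let $\cW$ be the finite $W$-algebra attached to a nilpotent element $e$ of a complex semisimple Lie algebra. Its center is $\cO(\ft_\C^*/W)$.

\begin{thm}\label{thm:walg}
Let $M$ be a finite-dimensional simple $\cW$-module whose central character is given by a weight $\lambda\in\ft^*_\C$ with trivial stabilizer. There is a subset $\Psi\subset\Phi$ with the following property. The category of finite-dimensional $\cW$-modules all of whose composition factors are isomorphic to $M$ is equivalent, linearly over the center, to the category of finite-length modules over the completed local ring of $\lambda+\Psi^\perp$ at $\lambda$.

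In particular, every self-extension of $M$ on which the center acts by scalars splits. If $e$ is rigid, then $\Ext^1_\cW(M,M)=0$.
\end{thm}

Taking $\dim M=1$ gives the following.

\begin{cor}
The scheme $\operatorname{Spec}\cW^{\mathrm{ab}}$ is smooth at every point with regular central character.
\end{cor}

\subsection{Reduction modulo $p$}

We will use two facts. First, $\cW$ is defined over a localization of $\mathbb Z$, together with its action of $C$, and over $\C$ the Lie algebra of $C$ acts by inner derivations; see~\cite{pr2,pr3}. Second, for large $p$ the reduction $\cW_\bk$ is Morita equivalent to $U\otimes_{Z_{\mathrm{Fr}}}\cO(S)$, by the modular Skryabin equivalence of~\cite{gt1}. This equivalence multiplies dimensions by $p^{d/2}$, and by construction it is compatible with $Z_{\mathrm{HC}}$ and $C$.

\begin{proof}[Proof of Theorem~\ref{thm:walg}]
Let $n=\dim M$ and let $\mathcal I$ be the annihilator of $M$. We have $\cW/\mathcal I^m\cong\mathrm{Mat}_n(D/\mathfrak m^m)$, where $(D,\mathfrak m)$ is the complete local algebra which controls the iterated self-extensions of $M$.

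Choose a finitely generated subring $\fo\subset\C$ over which $\cW$, $M$ and $\lambda$ are defined. After localizing, we may assume that $M_\fo$ is free, that $\cW_\fo\to\End(M_\fo)$ is surjective, and that $\ft^*_\fo\to\ft^*_\fo/W$ is \'etale at $\lambda$. Each $\cW_\fo/\mathcal I_\fo^m$ is a finite $\fo$-module whose formation commutes with base change. By the Chebotarev theorem, the points $\fo\to\mathbb F_p\subset\bk$ with $p$ large are Zariski dense in $\operatorname{Spec}\fo$.

At such a point, $M_\bk$ corresponds to a simple $U$-module $L$ of dimension $np^{d/2}$. Its Harish-Chandra character is regular and integral, so its $p$-character is a nilpotent point of $S$. By Premet's theorem~\cite{pr1}, the dimension of a module with $p$-character $\eta$ is divisible by $p^{\dim(G\eta)/2}$. We may assume that $p>n$. Every nilpotent point of $S$ other than $e$ has an orbit of dimension greater than $d$, so the $p$-character of $L$ is $e$.

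The dual of $\Ext^1_\cW(M,M)$ is $\mathcal I/(\mathcal I^2+[\cW,\mathcal I])$. Inner derivations kill this space, so $C$ acts trivially on it. By~\eqref{eq:sigma}, so does $\sigma$. After localizing $\fo$ again, $\sigma$ also acts trivially on $\Ext^1_{\cW_\bk}(M_\bk,M_\bk)$. This space contains $V_L$, on which $\sigma$ acts by $-1$ by Lemma~\ref{lem:ext}. Hence $V_L=0$.

By Lemma~\ref{lem:linear} and~\S\ref{ss:end}, it follows that $B_L=\cO(\Psi^\perp)$ for some $\Psi\subset\Phi$. We pass to a dense set of points on which $\Psi$ is constant. Near $\lambda$, the equation $h_\alpha^p-h_\alpha=0$ is equivalent to $h_\alpha=\lambda(h_\alpha)$. So at each of these points, and for each $m$, the central homomorphism
\[
\cO(\ft^*_\fo)/\mathfrak m_\lambda^m\to\cW_\fo/\mathcal I_\fo^m
\]
specializes to a map with two properties. Its kernel is generated by the elements $h_\alpha-\lambda(h_\alpha)$, $\alpha\in\Psi$, and the dimension of its target is $n^2$ times that of its image. By generic freeness, both properties hold over $\C$. Therefore $D$ is the completed local ring of $\lambda+\Psi^\perp$ at $\lambda$.

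Finally, suppose that $e$ is rigid, that is, that its orbit is a sheet. Then $e$ is the only point of $S$ whose orbit has dimension $d$. This holds over $\C$, and hence also for large $p$. If $\Psi^\perp\neq0$, the proof of Lemma~\ref{lem:specialize} produces a module of dimension $np^{d/2}$ whose $p$-character is a point of $S$ other than $e$. This contradicts Premet's theorem. So $D=\C$.
\end{proof}

\end{document}
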